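\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\iT}{\int_{\T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\allowdisplaybreaks

\begin{document}
\title{Arbitrarily fast blow-up in the\\ Jordan--Moore--Gibson--Thompson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Dirichlet problem for
\[
 \tau u_{ttt}+\alpha u_{tt}=\beta\Del u_t+\gamma\Del u+k(u^2)_{tt}
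\]
in an arbitrary smoothly bounded domain $\Om\subset\R^3$, with $\tau,\beta,\gamma,k>0$ and $\alpha\in\R$. Solutions with a finite lifespan $T$ are known to be unbounded, and the associated ODE suggests the rate $(T-t)^{-1}$.

\smallskip\noindent
We first show that there is no upper bound on the blow-up rate at all. For every positive continuous function $\omega$ and every $q<3$ there are data in $C_0^\infty(\Om)$ whose solution blows up at a single point, stays bounded in $L^q(\Om)$, and satisfies
\[
 \limsup_{t\nearrow T}\frac{\max u(\cdot,t)}{\omega(T-t)}=+\infty
 \qquad\mbox{and}\qquad
 \liminf_{t\nearrow T}\frac{\min u(\cdot,t)}{\omega(T-t)}=-\infty .
\]
Secondly, each exact rate $(T-t)^{-\nu}$ with $1<\nu<3$ occurs, with a profile given by a fast diffusion equation run backward in time. If $\nu<\frac75$, these solutions rebound: they continue past $T$, become bounded again at once, and are limits of smooth solutions which exist up to time $2T$.
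\end{abstract}

\section{Introduction}

Once a nonlinear wave equation is known to produce singularities, the next question is how fast they form. For $u_{tt}-\Del u=|u|^{p-1}u$ with $p$ at most the conformal exponent, Merle and Zaag \cite{MZ1,MZ2} showed that the answer is universal and is given by the associated ODE. This paper shows that for the basic third-order model of nonlinear acoustics, in the physical dimension, no such answer exists.

\bigskip\noindent
{\bf The Jordan--Moore--Gibson--Thompson equation.}\quad
The pressure $u$ of a finite-amplitude sound wave in a thermally relaxing medium is modeled (see \cite{jordan,kalt}) by
\begin{equation}\label{0}
\left\{\begin{array}{ll}
\tau u_{ttt}+\alpha u_{tt}=\beta\Del u_t+\gamma\Del u+k(u^2)_{tt},\qquad & x\in\Om,\ t>0,\\[1mm]
u=0, & x\in\partial\Om,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad u_t(x,0)=u_1(x),\quad u_{tt}(x,0)=u_2(x),\quad & x\in\Om.
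\end{array}\right.
\end{equation}
Here $\tau$ is the relaxation time and $k$ measures the nonlinearity of the medium. Throughout, $\Om\subset\R^3$ is a bounded domain with smooth boundary, $\tau,\beta,\gamma,k$ are positive, and $\alpha\in\R$. We impose no relation between the parameters, so the dissipative case $\alpha\beta>\tau\gamma$ is included. Spatially constant solutions of the differential equation obey a Riccati equation, and those that blow up behave like $\frac{\tau}{k}(T-t)^{-1}$. We call this the ODE rate.

\bigskip\noindent
{\bf State of the art.}\quad
In the dissipative case small solutions are global \cite{KLP}. For large data, Nikoli\'c and Winkler \cite[Theorem 1.1]{NW} proved the following. If $u_0\in W^{4,2}(\Om)$ and $u_1,u_2\in W^{2,2}(\Om)$ vanish on $\partial\Om$, then \eqref{0} has a unique maximal strong solution on some interval $[0,\tm)$, and
\begin{equation}\label{ext}
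\mbox{if }\tm<\infty,\quad\mbox{then}\quad \limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty .
\end{equation}
By testing against the first Dirichlet eigenfunction they also showed that $\tm$ can be finite. Further nonexistence results concern the Cauchy problem in the conservative case \cite{CLPQ} and a fourth-order variant \cite{BD}. These results do not describe the singularity. The behavior of solutions near $\tm$ is pointed out as an important question in \cite{NW} and in the survey \cite[Section 3.4]{kalt}, and we know of no published rate or profile for \eqref{0}.

The leading part of \eqref{0} is a twice differentiated form of the equation $\varphi_{tt}-\Del\varphi=\varphi_t^2$ studied by John \cite{john}. For this and closely related equations, stable blow-up at the ODE rate was constructed in \cite{speck,gough,LR,dPGM}. For wave equations with power nonlinearities, rates other than that of the ODE arise from the concentration of stationary solutions \cite{KST,collot}; see also \cite{kadar} for a continuum of speeds of smooth singularity formation. The mechanism found below is of a different kind.

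\bigskip\noindent
{\bf Main results.}\quad
Our principal result says that \eqref{ext} cannot be complemented by any upper estimate of the rate, even for smooth compactly supported data.

\begin{theo}\label{th1}
Let $x_0\in\Om$ and $q\in[1,3)$, and let $\omega:(0,\infty)\to(0,\infty)$ be continuous. Then there exist $u_0,u_1,u_2\in C_0^\infty(\Om)$ such that the solution of \eqref{0} has a finite lifespan $T=\tm$, is smooth in $\bom\times[0,T)$, and satisfies
\begin{equation}\label{fast}
\limsup_{t\nearrow T}\frac{\max_{\bom}u(\cdot,t)}{\omega(T-t)}=+\infty
\qquad\mbox{and}\qquad
\liminf_{t\nearrow T}\frac{\min_{\bom}u(\cdot,t)}{\omega(T-t)}=-\infty .
\end{equation}
Moreover, $u$ is bounded in $(\Om\setminus B_r(x_0))\times(0,T)$ for each $r>0$, and $\sup_{t<T}\|u(\cdot,t)\|_{L^q(\Om)}<\infty$.
\end{theo}

In particular, the pressure can become unbounded from below although $k>0$, and $L^\infty$ in \eqref{ext} cannot be replaced by $L^q$ for any $q<3$.

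The growth in \eqref{fast} takes place along sequences of times. Our second result provides solutions with an exact rate and a profile. Given $\nu\in(1,3)$, let
\begin{equation}\label{theta}
\theta:=\frac{2\nu}{1+\nu}\in\Big(1,\frac32\Big),\qquad\mbox{so that}\qquad \nu=\frac{\theta}{2-\theta}\quad\mbox{and}\quad\frac{1+\nu}{2}=\frac1{2-\theta}.
\end{equation}
By \cite{HP}, the fast diffusion problem $(w^2)_t=\Del w$, $w(x,0)=|x|^{-\theta}$, has a unique nonnegative solution in $\R^3\times(0,\infty)$. By scaling it has the form $t^{-\nu}W(x/t^{(1+\nu)/2})$. We shall see that $W$ is smooth and comparable to $(1+|y|)^{-\theta}$. For $t>0$ put
\[
\mathcal W(x,t):=\frac{\tau}{k}\,W\Big(\sqrt{\frac\tau\beta}\,\frac{x-x_0}{t^{(1+\nu)/2}}\Big).
\]

\begin{theo}\label{th2}
Let $x_0\in\Om$ and $\nu\in(1,3)$. Then there exist $u_0,u_1,u_2\in C_0^\infty(\Om)$ such that the solution of \eqref{0} has a finite lifespan $T=\tm$, is smooth in $\bom\times[0,T)$, and satisfies
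\begin{equation}\label{env}
|u(x,t)|\le C\big(|x-x_0|+|T-t|^{(1+\nu)/2}\big)^{-\theta}
\end{equation}
in $\Om\times(0,T)$ for some $C>0$, as well as
\begin{equation}\label{prof}
\big\|(T-t)^\nu u(\cdot,t)-\mathcal W(\cdot,T-t)\big\|_{L^\infty(\Om)}\to0\qquad\mbox{as }t\nearrow T.
\end{equation}
\end{theo}

For the smaller of these rates the singularity does not end the evolution. This is the phenomenon on which Theorem \ref{th1} rests.

\begin{theo}\label{th3}
If $\nu\in(1,\frac75)$, the data in Theorem \ref{th2} can be chosen with the following further properties. They are the limit in $C_0^\infty(\Om)$ of a sequence of data whose solutions are smooth in $\bom\times[0,2T]$. These solutions converge locally uniformly in $\bom\times([0,2T]\setminus\{T\})$ to an extension of $u$. The extension solves the differential equation in \eqref{0} in $\mathcal D'(\Om\times(0,2T))$, satisfies \eqref{env} for all $t\in(0,2T)\setminus\{T\}$, and fulfills
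\[
\big\|(t-T)^\nu u(\cdot,t)+\mathcal W(\cdot,t-T)\big\|_{L^\infty(\Om)}\to0\qquad\mbox{as }t\searrow T.
\]
In particular, $\tm$ does not depend continuously on the data, even in the $C^\infty$ topology.
\end{theo}

Let us describe the mechanism. After a normalization and two integrations in time, the equation becomes
\[
U_t=U^2-\varrho,\qquad \varrho_t=-\Del U+\mbox{a memory term}.
\]
The ODE rate appears when $U^2$ dominates $\varrho$. We instead keep $U$ close to the equilibria $\pm\sqrt\varrho$ of the first equation. On the repelling branch $U=\sqrt\varrho$, the density $\varrho$ solves a backward fast diffusion equation and concentrates. On the attracting branch $U=-\sqrt\varrho$ it solves the forward equation and spreads. The orbit $U=-\sqrt\varrho\tanh(\sqrt\varrho\,t)$ connects the two. This picture is consistent if amplitude times length scale is large, which for $\sqrt\varrho=|x|^{-\theta}$ means $\theta>1$. Local integrability of $\varrho$ requires $\theta<\frac32$. The gap between these two conditions is where dimension three enters.

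We construct smooth solutions that collapse to an arbitrarily small scale and rebound, with estimates independent of that scale. Theorem \ref{th1} follows by placing infinitely many rebounds at points and times which accumulate at $(x_0,T)$.

Several ingredients have precedents. Solving backward from the singular time and passing to a limit goes back to Merle \cite{merle}, and time is measured from a spacelike surface as in \cite{CMZ}. Smoothing by nonlinear damping was found by Joly, M\'etivier and Rauch \cite{JMR}, and fast diffusion appears as a relaxation limit in \cite{LT}. We use the two classical multipliers for damped waves, as in \cite{matsumura,TY}, and work with a twice integrated equation, as in \cite{NW}. Solutions that are singular for only one instant are known for supercritical heat equations \cite{GV}.

Section \ref{s2} reduces the problem to a local one. Section \ref{s3} constructs an approximate solution, Section \ref{s4} contains the main linear estimate, and Section \ref{s5} produces exact solutions. Theorem \ref{th1} is proved in Section \ref{s6}, and Theorems \ref{th2} and \ref{th3} in Section \ref{s7}.

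\section{Normalization and localization}\label{s2}

Writing $u(x,t)=\frac\tau k\tilde u(\sqrt{\tau/\beta}\,(x-x_0),t)$ and renaming $\alpha/\tau$ and $\gamma/\beta$ as $\alpha$ and $\gamma$, we may assume that $\tau=\beta=k=1$ and $x_0=0$. We also translate time, so that the data are taken at $t=-T$ and the singularity forms at $t=0$. The equation is then
\begin{equation}\label{eq}
u_{ttt}+\alpha u_{tt}=\Del u_t+\gamma\Del u+(u^2)_{tt},
\end{equation}
and for $U:=u-\frac\alpha2$ it reads
\begin{equation}\label{eqU}
(U_t-U^2)_{tt}=\Del U_t+\gamma\Del U .
\end{equation}
With $f(u):=u^2+(\gamma-\alpha)u$, equation \eqref{eq} is equivalent to the system
\begin{equation}\label{sys}
u_t=p+f(u),\qquad p_t=\Del u-\gamma f(u)+m,\qquad m_t=-\gamma m+\gamma^2f(u),
\end{equation}
whose first two equations define $p$ and $m$. This is a semilinear wave equation coupled to an ODE. On $\R^3$ or on a torus, the usual energy method (see \cite{majda}) gives three facts.
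\begin{itemize}
\item[(F1)] Data lying in all $H^j$ have a unique smooth solution in both time directions. Its existence time and its Sobolev norms are controlled by Sobolev norms of the data.
\item[(F2)] By Moser's product inequality, $\mathcal E:=\|u\|_{H^{j+1}}^2+\|p\|_{H^j}^2+\|m\|_{H^j}^2$ satisfies $|\mathcal E'|\le C_j(1+\|u\|_{L^\infty})\mathcal E$.
\item[(F3)] Two smooth solutions whose data agree on a ball agree in the double cone of slope one over that ball.
\end{itemize}
These facts allow us to ignore the boundary during the construction.

\begin{lem}\label{loc}
Let $\overline{B_{\delta/4}(0)}\subset\Om$, and let $J=[-t_1,0]$ or $J=[-t_1,t_1]$ with $t_1>0$. Let $U_n$ be smooth solutions of \eqref{eqU} in $B_{\delta/4}(0)\times J$, each of whose derivatives is bounded on $\{\frac\delta8<|x|<\frac\delta4\}\times\{0\}$ uniformly in $n$. Then there are $T\in(0,t_1]$ and smooth solutions $u_n$ of \eqref{eq} in $\bom\times(J\cap[-T,T])$ such that
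\[
u_n=U_n+\tfrac\alpha2\quad\mbox{for }|x|\le\tfrac{3\delta}{16},\qquad u_n=0\quad\mbox{for }|x|\ge\tfrac\delta4,
\]
and each derivative of $u_n$ is bounded for $|x|\ge\frac{3\delta}{16}$ uniformly in $n$.
\end{lem}

\begin{proof}
Choose a cutoff function, compactly supported in the annulus, which equals one near the sphere $|x|=\frac{3\delta}{16}$. Multiply by it the triple $(u,p,m)$ which belongs to $U_n+\frac\alpha2$ at $t=0$. By (F1), these data have solutions on a common interval $[-T,T]$, with uniformly bounded derivatives. If $T$ is small, then by (F3) the solutions vanish for $|x|\ge\frac\delta4$ and agree with $U_n+\frac\alpha2$ near the sphere. We use them outside the sphere, and $U_n+\frac\alpha2$ inside.
\end{proof}

Suppose that $u$ is a smooth solution of \eqref{eq} in $\bom\times[-T,0)$ which vanishes near $\partial\Om$ and is unbounded. By uniqueness and \eqref{ext}, it is the maximal strong solution for its data, and its lifespan is $T$. We use this below without further comment.

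\section{An approximate solution built from fast diffusion}\label{s3}

Fix $\theta\in(1,\frac32)$. For a small $\delta\in(0,1)$ let
\[
\T:=\R^3/\delta\Z^3,\qquad t_0:=\delta^{2-\theta},\qquad (If)(x,t):=\int_0^tf(x,t')\,dt' .
\]
Functions on $\T$ are also regarded as periodic functions on $\R^3$. The symbol $|\na^jf|^2$ denotes the sum of $(\partial_{i_1}\cdots\partial_{i_j}f)^2$ over all ordered $j$-tuples.

Our solutions will be labeled by two functions. At the point $x$, the collapse reaches the length scale $d(x)$, and it is reversed at time $\sigma(x)$.

\begin{defi}\label{adm}
Let positive numbers $L_j$ $(j\ge1)$ and $L(p)$ $(0<p<3)$ be given. A pair $(d,\sigma)$ of smooth functions on $\T$ is {\em admissible} if
\begin{gather}
0<d\le\delta,\qquad |\na^jd|\le L_jd^{1-j}\quad(j\ge1),\label{A1}\\
\int_{B_R(x)}d^{-p}\le L(p)R^{3-p}\qquad(x\in\R^3,\ 0<R\le8\delta,\ 0<p<3),\label{A2}\\
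|\na\sigma|\le L_1d^{\theta-1},\qquad |\na^j\sigma|\le L_j\delta^{\theta-j}\quad(j\ge2).\label{A3}
\end{gather}
\end{defi}

In Sections \ref{s3}--\ref{s5} the pair $(d,\sigma)$ is admissible, and $g:=d^{-\theta}$. Positive constants $c$ and $C$ may depend on $\theta$, $\gamma$, the numbers $L_j$ and $L(p)$, and the number of derivatives involved. They depend neither on $\delta$ nor on the pair. {\em In particular, they do not depend on $\min d$.}

We need two results of Herrero and Pierre \cite{HP} on the equation $\varrho_t=\Del\sqrt\varrho$ in $\R^3$, with nonnegative data $\varrho_0\in L^1_{loc}$. First, there is exactly one nonnegative solution with $\varrho\in C^0([0,\infty);L^1_{loc})$ and $\varrho_t\in L^1_{loc}(\R^3\times(0,\infty))$. Second, it satisfies
\begin{equation}\label{HP}
\varrho(x,t)\le C\Big\{t^{-6}\Big(\int_{B_{4R}(x)}\varrho_0\Big)^4+t^2R^{-4}\Big\}\qquad\mbox{for all }R,t>0
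\end{equation}
(see also \cite{BV}).

\begin{lem}\label{fd}
Let $w$ be the smooth positive solution of $(w^2)_t=\Del w$ on $\T$ with $w(\cdot,0)=g$, and let $\rho:=d+t^{1/(2-\theta)}$. Then in $\T\times[0,t_0]$,
\[
w\ge c\rho^{-\theta}\qquad\mbox{and}\qquad|\na^j\partial_t^iw|\le C\rho^{-\theta-j-(2-\theta)i}\quad(i,j\ge0).
\]
\end{lem}

\begin{proof}
The solution exists because the maximum principle keeps the equation uniformly parabolic. For the lower bound, fix $x_1$ and put $r:=|x-x_1|$ and
\[
R(t):=\big(d(x_1)^{2-\theta}+Kt\big)^{1/(2-\theta)},\qquad S:=r^2+R^2,\qquad \underline w:=c_1S^{-\theta/2}.
\]
Since $d$ is Lipschitz, we can choose $c_1$ so that $\underline w(\cdot,0)\le g$. We compute
\[
(\underline w^2)_t\le-2K\theta c_1^2S^{-\theta-1}R^\theta,\qquad
\Del\underline w=c_1\theta S^{-\theta/2-2}\big((\theta-1)r^2-3R^2\big).
\]
If $(\theta-1)r^2\ge3R^2$, then $(\underline w^2)_t\le0\le\Del\underline w$. Otherwise $S\le CR^2$ and $\Del\underline w\ge-3c_1\theta S^{-\theta/2-1}$, so that $(\underline w^2)_t\le\Del\underline w$ once $K$ is large. As $\underline w\to0$ at spatial infinity, comparison in large balls gives $w\ge\underline w$. At $x=x_1$ this is the lower bound.

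For the upper bound, fix $(x,t)$ with $t>0$ and take $R:=(t\rho^\theta)^{1/2}$. Then $t^{1/(2-\theta)}\le R\le\rho\le2\delta$, and in particular $\rho\le d(x)+R$. We claim that
\[
\int_{B_{4R}(x)}g^2\le CR^3\rho^{-2\theta}.
\]
If $8L_1R\le d(x)$, this holds because $d\ge\frac12d(x)\ge c\rho$ in the ball. Otherwise $\rho\le CR$, and it follows from \eqref{A2} with $p=2\theta$. Both terms in \eqref{HP} are therefore at most $C\rho^{-2\theta}$.

Finally, fix $(x_1,t_1)$ and let $\rho_1:=\rho(x_1,t_1)$. For small $c$, the function $\rho$ is comparable to $\rho_1$ in the cylinder
\[
\{|x-x_1|<c\rho_1,\ \max(0,t_1-c\rho_1^{2-\theta})\le t\le t_1\}.
\]
The rescaled solution $\rho_1^\theta w(x_1+\rho_1y,\rho_1^{2-\theta}t')$ is bounded above and below on the corresponding cylinder. If that cylinder reaches $t'=0$, the rescaled data have bounded derivatives by \eqref{A1}. The local H\"older and Schauder estimates \cite{LSU} for $(w^2)_t=\na\cdot(\frac1{2w}\na w^2)$ now give the bounds on the derivatives.
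\end{proof}

As a weight we use a variant of $\rho$ which increases at a definite rate from the start. Let $A\ge1$ be a constant, to be fixed in the proof of Lemma \ref{lin}, and define $\ell=\ell(x,t)>0$ by
\[
\ell-At\,\ell^{\theta-1}=d .
\]
Implicit differentiation, together with $At\ell^{\theta-2}<1$ and $\theta-1<\frac12$, gives
\begin{equation}\label{l1}
|\na\ell|\le2L_1,\qquad A\ell^{\theta-1}\le\ell_t\le2A\ell^{\theta-1}.
\end{equation}
Moreover,
\[
\max\{d,(At)^{1/(2-\theta)}\}\le\ell\le\max\{2d,(2At)^{1/(2-\theta)}\}.
\]
Thus $\frac12\rho\le\ell\le C\rho\le C\delta$, and
\begin{equation}\label{c0}
w\ge c_0\ell^{-\theta}\qquad\mbox{with $c_0>0$ independent of $A$.}
\end{equation}
Other constants may depend on $A$ from now on. We take $\delta$ so small that $\ell\le1$, $A\delta^{2\theta-2}\le1$ and
\[
\kappa:=1-|\na\sigma|^2\ge\tfrac12 .
\]
Since $At=d^{2-\theta}\cdot Ad^{2\theta-2}\cdot gt$, we then have
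\begin{equation}\label{l2}
\ell\le2d(1+2gt)^2 .
\end{equation}
From \eqref{l1} and \eqref{A2} we obtain
\begin{align}
\int_t^{t_0}\ell^{-r}(x,t')\,dt'&\le C\ell^{2-\theta-r}(x,t)&&\mbox{if }r>2-\theta,\label{int1}\\
\int_0^{t_0}\!\iT\ell^{-r}&\le C\delta^{5-\theta-r}&&\mbox{if }2-\theta<r<5-\theta.\label{int2}
\end{align}
We write $f\in S^r$ if $|\na^jf|\le C\ell^{r-j}$ in $\T\times[0,t_0]$ for every $j\ge0$, with constants as agreed above. For instance, $w\in S^{-\theta}$, $w_t\in S^{-2}$ and, by \eqref{A3}, $\na\sigma\in S^{\theta-1}$.

In what follows, $t$ measures the time after ($+$) or before ($-$) the rebound. Let
\[
D^\pm z:=\kappa z_t\pm(2\na\sigma\cdot\na z+z\Del\sigma).
\]
As Lemma \ref{main} will show, \eqref{eqU} is solved once we have solutions $(z^\pm,h^\pm)$ in $\T\times[0,t_0]$ of
\begin{equation}\label{P}
\left\{\begin{array}{l}
D^\pm z+(z-h)^2\mp\gamma(z-h)=g^2+\Del Iz,\qquad z(\cdot,0)=0,\\[1mm]
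h_t=\pm\gamma(z-h),
\end{array}\right.
\end{equation}
which satisfy the side conditions
\begin{equation}\label{side}
h^-(\cdot,t_0)=0,\qquad h^+(\cdot,0)=-h^-(\cdot,0).
\end{equation}
The variable $h$ does not propagate, so it retains every singularity it meets. This is why we prescribe $h^-$ at $t_0$, where the solution is to be regular, and not at $0$.

The approximate solution is $w$, corrected by a layer that joins it to zero.

\begin{lem}\label{app}
Let $\Lambda:=\log(1+e^{-2gt})$ and $a:=w+\Lambda_t$. Then $a(\cdot,0)=0$, $a\in S^{-\theta}$, $\Lambda\in S^0$,
\begin{equation}\label{a}
|a-w|\le ge^{-gt}\le\frac1t,
\end{equation}
and $E^\pm:=D^\pm a+a^2\mp\gamma a-g^2-\Del Ia$ belongs to $S^{-2}$.
\end{lem}

\begin{proof}
We have $\Lambda_t=-g(1-\tanh gt)=-ge^{-gt}/\cosh gt$. This gives $a(\cdot,0)=0$, the estimate \eqref{a}, and the identity $\Lambda_{tt}+2g\Lambda_t+\Lambda_t^2=0$. By \eqref{A1},
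\[
|\na^j\partial_t^i\Lambda|\le Cg^id^{-j}e^{-gt},
\]
so that $\partial_t^i\Lambda\in S^{-i\theta}$ by \eqref{l2}. Hence $a\in S^{-\theta}$ and $a_t\in S^{-2\theta}$.

Since $Ia=Iw+\Lambda-\log2$ and $g^2+\Del Iw=w^2$, we have
\begin{equation}\label{rho}
g^2+\Del Ia=w^2+\Del\Lambda,
\end{equation}
and therefore
\[
a_t+a^2-g^2-\Del Ia=w_t+2(w-g)\Lambda_t-\Del\Lambda .
\]
The first and last terms on the right lie in $S^{-2}$. So does the middle one, because $|\na^j(w-g)|\le Ctd^{-2-j}$ and $gt\,e^{-gt}d^{-2-j}\le C\ell^{-2-j}$ by \eqref{l2}. The remaining terms of $E^\pm$ are multiples of $|\na\sigma|^2a_t$, $\na\sigma\cdot\na a$, $a\Del\sigma$ and $a$. They lie in $S^{-2}$ because $\na\sigma\in S^{\theta-1}$ and $\ell\le1$.
\end{proof}

\section{A linear estimate which is uniform across all scales}\label{s4}

This section contains the core of the argument. We estimate $j$ derivatives with the weight $\ell^{2j-s}$. At $t=0$ this weight allows structure on the scale $d$, while at positive times it is bounded from below independently of $d$ if $j\ge1$. The estimate therefore expresses a smoothing effect, although the equation is hyperbolic.

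Since $1<\theta<\frac32$, we can fix $s$, depending only on $\theta$, with
\begin{equation}\label{s}
3-2\theta<s<\min\{2-\theta,\,9-6\theta\},\qquad\mbox{and we put}\qquad\lambda:=\theta+\frac{s-3}2 .
\end{equation}
Then $0<s<1$ and $0<\lambda<2-\theta$. For a function $v$, with $\phi:=Iv$, let
\begin{gather*}
X_j:=\iT\ell^{2j-s}\big(|\na^jv|^2+|\na^{j+1}\phi|^2\big),\\
Y_j:=\iT\ell^{2j-s-\theta}|\na^jv|^2,\qquad Z_j:=\iT\ell^{2j-s+\theta-2}|\na^{j+1}\phi|^2 .
\end{gather*}
We use the norms
\begin{gather*}
\|v\|_m^2:=\sum_{j\le m}\Big\{\sup_{[0,t_0]}X_j+\int_0^{t_0}(Y_j+Z_j)\Big\},\\
[f]_{m,r}^2:=\sum_{j\le m}\int_0^{t_0}\!\iT\ell^{2j-s+r}|\na^jf|^2,\qquad N(f):=\sup\ell^{\theta-\lambda}|f|.
\end{gather*}
At each fixed time, $\ell$ is comparable to $\ell(x)$ on the ball $B_{c\ell(x)}(x)$, and $\T$ can be covered by such balls with bounded overlap. Applying the Sobolev and Moser inequalities on each ball, after rescaling, we get
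\begin{gather}
|\na^jv|+|\na^{j+1}\phi|\le C\|v\|_{j+2}\,\ell^{\lambda-\theta-j},\label{sob}\\
[f_1f_2]_{m,\theta}\le C\big(N(f_1)[f_2]_{m,2\lambda-\theta}+N(f_2)[f_1]_{m,2\lambda-\theta}\big).\label{mos}
\end{gather}
The second inequality also holds if the time integrals are restricted to a subinterval. We note as well that $[v]_{m,-\theta}\le\|v\|_m$ and $[af]_{m,\theta}\le C[f]_{m,-\theta}$.

\begin{lem}\label{lin}
The constant $A$ can be chosen so that the following holds for every $m\ge0$ and either sign. If $F\in C^0([0,t_0];H^m(\T))$, then the solution of
\begin{equation}\label{L}
D^\pm v+2av-\Del Iv=F,\qquad v(\cdot,0)=0,
\end{equation}
satisfies $\|v\|_m\le C[F]_{m,\theta}$. The same estimate holds with both norms restricted to $[0,t]$, for any $t\le t_0$.
\end{lem}

\begin{proof}
Equation \eqref{L} is a linear wave equation for $\phi=Iv$ with smooth coefficients and $\kappa\ge\frac12$. It has a unique solution with $v\in C^0([0,t_0];H^m)$ and $\phi\in C^0([0,t_0];H^{m+1})$, and by approximation we may assume that $F$ is smooth. Put
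\[
Y_j^*:=\iT\ell^{2j-s+\theta-2}|\na^jv|^2,\qquad
R_j:=\sum_{i\le j}\iT\ell^{2i-s+\theta}|\na^iF|^2+\sum_{i<j}(Y_i+Z_i).
\]
Since $\theta-2>-\theta$, for each $\eta>0$ we have
\begin{equation}\label{absorb}
Y_j^*\le\eta Y_j+C_\eta X_j .
\end{equation}

{\em Step 1: differentiation.} Let $\partial=\partial_{i_1}\cdots\partial_{i_j}$, $V:=\partial v$ and $\Phi:=\partial\phi$. Below, $\sum$ denotes summation over all such $\partial$. Applying $\kappa\,\partial\,\kappa^{-1}$ to \eqref{L} gives
\begin{equation}\label{Lj}
D^\pm V+2aV-\Del\Phi=G,\qquad\Phi_t=V,
\end{equation}
where $G=F$ if $j=0$. Since $\kappa^{-1}$ and $\kappa^{-1}\na\sigma$ lie in $S^0$, and $\kappa^{-1}(2a\pm\Del\sigma)\in S^{-\theta}$, the Leibniz rule yields
\[
|G|\le C\Big\{\sum_{i\le j}\ell^{i-j}|\na^iF|+\ell^{-1}|\na^jv|+\sum_{i<j}\ell^{i-j-\theta}|\na^iv|+\sum_{2\le i\le j+1}\ell^{i-j-2}|\na^i\phi|\Big\}.
\]
Consequently,
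\begin{equation}\label{G}
\iT\ell^{2j-s+\theta}G^2\le C(R_j+Y_j^*+Z_j).
\end{equation}

{\em Step 2: the first multiplier.} The damping $2a$ vanishes at $t=0$. To make up for this we use the weight
\[
\psi:=\ell^{2j-s}\exp(8e^{-gt}),
\]
which is comparable to $\ell^{2j-s}$. By \eqref{l1}, \eqref{l2} and \eqref{A1} we have $|\na\psi|\le C_*\ell^{-1}\psi$, where $C_*$ depends on $j$ but not on $A$. Let $\F_j:=\frac12\sum\iT\psi(\kappa V^2+|\na\Phi|^2)$. Testing \eqref{Lj} with $\psi V$ gives
\begin{equation}\label{en}
\begin{split}
\F_j'+\sum\iT\Big\{\Big(2a\psi-\frac\kappa2\psi_t\Big)V^2&-\frac{\psi_t}2|\na\Phi|^2\Big\}\\
&=\sum\iT\big\{\pm V^2\na\sigma\cdot\na\psi-V\na\psi\cdot\na\Phi+\psi VG\big\}.
\end{split}
\end{equation}
Here $\psi_t/\psi=(2j-s)\ell_t/\ell-8ge^{-gt}$. By \eqref{a} and \eqref{c0}, $a+ge^{-gt}\ge w\ge c_0\ell^{-\theta}$. Hence
\[
2a\psi-\frac\kappa2\psi_t\ge\Big(2c_0\ell^{-\theta}-\frac\kappa2(2j-s)\frac{\ell_t}\ell\Big)\psi,\qquad
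-\frac{\psi_t}2\ge-\frac{2j-s}2\,\frac{\ell_t}\ell\,\psi .
\]
By Young's inequality, the integrand on the right of \eqref{en} is at most
\[
\psi\Big\{C\ell^{\theta-2}V^2+\frac{c_0}2\ell^{-\theta}V^2+\frac{C_*^2}{c_0}\ell^{\theta-2}|\na\Phi|^2+\frac1{c_0}\ell^\theta G^2\Big\}.
\]

For $j=0$ the terms containing $\ell_t$ have the favorable sign, and $\ell_t/\ell\ge A\ell^{\theta-2}$. We now fix $A:=\frac2s(1+C_*^2/c_0)$, with the constant $C_*$ for $j=0$. Using \eqref{absorb}, we obtain
\[
\F_0'+c_0Y_0+Z_0\le C(X_0+R_0).
\]
As $\F_0\ge\frac14X_0$ and $t_0\le1$, Gronwall's lemma proves the claim for $m=0$.

For $j\ge1$ we use $\ell_t/\ell\le2A\ell^{\theta-2}$ and \eqref{G}, and get
\begin{equation}\label{first}
\F_j'+\frac32c_0Y_j\le C_1(Z_j+Y_j^*+R_j)
\end{equation}
with some constant $C_1$.

{\em Step 3: the second multiplier.} It remains to control $Z_j$ for $j\ge1$. Let $\mu:=\ell^{2j-s+\theta-2}$ and $\G_j:=\sum\iT\mu\kappa V\Phi$. We test \eqref{Lj} with $\mu\Phi$ and integrate by parts in the terms containing $\Del\Phi$ and $\na V$. Since $|\mu_t|\le C\mu\ell^{-\theta}$, $|\na\mu|\le C\mu\ell^{-1}$ and $|a|+|\Del\sigma|\le C\ell^{-\theta}$, we find
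\[
\G_j'+Z_j\le C\sum\iT\mu\big\{V^2+\ell^{-\theta}|V||\Phi|+|V||\na\Phi|+\ell^{-1}|\Phi||\na\Phi|+|\Phi||G|\big\}.
\]
We have
\[
\sum\iT\mu V^2=Y_j^*\qquad\mbox{and}\qquad\sum\iT\mu\ell^{-2}\Phi^2=Z_{j-1}\le R_j .
\]
Moreover, for every $\eta>0$,
\[
\mu\big(\ell^{-\theta}|V|+|G|\big)|\Phi|\le\eta\ell^{2j-s-\theta}V^2+\eta\ell^{2j-s+\theta}G^2+C_\eta\mu\ell^{-2}\Phi^2 .
\]
With \eqref{G} and Young's inequality for the other two mixed terms, it follows that for every $\eta>0$,
\begin{equation}\label{second}
\G_j'+\frac12Z_j\le\eta Y_j+C_\eta(Y_j^*+R_j).
\end{equation}

{\em Step 4: conclusion.} Let $M:=2C_1+2$, and choose $\eta:=c_0/(4M)$ in \eqref{second}. We add $M$ times \eqref{second} to \eqref{first} and then apply \eqref{absorb}. This gives
\[
(\F_j+M\G_j)'+c_0Y_j+Z_j\le C(X_j+R_j).
\]
Since $\ell^{2\theta-4}\le\ell^{-2}$, we have $M|\G_j|\le\frac18X_j+CX_{j-1}$, whereas $\F_j\ge\frac14X_j$. Therefore
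\[
X_j(t)+\int_0^t(Y_j+Z_j)\le C\Big\{X_{j-1}(t)+\int_0^tX_j+\int_0^tR_j\Big\}.
\]
Gronwall's lemma and induction on $j$ complete the proof.
\end{proof}

\section{Smooth collapse and rebound}\label{s5}

We solve \eqref{P}--\eqref{side} in the form $z=a+v$, first for the sign $-$ and then for the sign $+$. The unknown $v$ is sought in
\[
\mathcal X:=\big\{v\in C^0([0,t_0];H^2(\T))\ \big|\ Iv\in C^0([0,t_0];H^3(\T))\big\},
\]
which is a Banach space with the norm $\|\cdot\|_2$. Given $v$, the second equation in \eqref{P} and the relevant side condition determine $h$ as an affine function
\[
h=h_0^\pm+\HH^\pm v
\]
of $v$. With $y:=v-h$, the first equation in \eqref{P} becomes
\begin{equation}\label{NL}
D^\pm v+2av-\Del Iv=-E^\pm+2ah\pm\gamma y-y^2,\qquad v(\cdot,0)=0 .
\end{equation}

Before the rebound, $h$ involves only larger values of $t$, at which the weight $\ell$ is larger. In addition, $h$ is one derivative smoother than $v$.

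\begin{lem}\label{memm}
We have $h_0^-\in S^{2-2\theta}$. For $m\ge2$,
\begin{align*}
N(h_0^-)&\le C,& [h_0^-]_{m,-\theta}&\le C\delta^c,\\
N(\HH^-v)&\le C\|v\|_2,& [\HH^-v]_{m,-\theta}&\le C\delta^c\big(\|v\|_2+\|v\|_{m-1}\big).
\end{align*}
\end{lem}

\begin{proof}
Solving the ODE gives
\begin{equation}\label{hm}
h^-(t)=\gamma\int_t^{t_0}e^{\gamma(t-t')}(a+v)(t')\,dt' .
\end{equation}
By \eqref{int1} and \eqref{sob}, it follows that $h_0^-\in S^{2-2\theta}$ and $|\HH^-v|\le C\|v\|_2\ell^{2-2\theta}$. This gives the bounds on $N$, because $\lambda<2-\theta$. By \eqref{int2} and \eqref{s},
\[
\int_0^{t_0}\!\iT\ell^{4-5\theta-s}\le C\delta^{9-6\theta-s}
\]
with a positive exponent. This bounds $[h_0^-]_{m,-\theta}$ and $[\HH^-v]_{0,-\theta}$.

For derivatives we integrate by parts in time. With $\phi=Iv$,
\[
\HH^-v(t)=\gamma\Big\{e^{\gamma(t-t_0)}\phi(t_0)-\phi(t)+\gamma\int_t^{t_0}e^{\gamma(t-t')}\phi(t')\,dt'\Big\}.
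\]
If $j\ge1$, then $2j-s-\theta>0$ by \eqref{s}. For $t\le t'$ we therefore have
\begin{equation}\label{phi}
\iT\ell(t)^{2j-s-\theta}|\na^j\phi(t')|^2\le\iT\ell(t')^{2(j-1)-s}|\na^j\phi(t')|^2\le\|v\|_{j-1}^2 .
\end{equation}
Integration over $t\in(0,t_0)$ contributes the small factor $t_0=\delta^{2-\theta}$.
\end{proof}

After the rebound, $h$ carries a trace of the collapse. Its leading part cancels, because the pressure changes sign. The remainder is controlled in $H^2$ if $\theta<\frac76$.

\begin{lem}\label{memp}
Let $\theta<\frac76$, and let $h^-$ in \eqref{side} be given by \eqref{hm} for some $v^-\in\mathcal X$ with $\|v^-\|_2\le1$. Then
\begin{align*}
N(h_0^+)&\le C,& [h_0^+]_{2,-\theta}&\le C\delta^c,\\
N(\HH^+v)&\le C\|v\|_2,& [\HH^+v]_{2,-\theta}&\le C\delta^c\|v\|_2 .
\end{align*}
If $\|v\|_2\le1$, then $\|h^+(t)\|_{H^2}$ is bounded for $t\in[\eta,t_0]$ in terms of $\eta>0$ and $\delta$.
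\end{lem}

\begin{proof}
Let $P(t):=\int_t^{t_0}a$, which lies in $S^{2-2\theta}$, and put $\xi^-:=Iv^--P$ and $\xi^+:=Iv-P$. These are primitives of $z^-$ and $z^+$ with the same value at $t=0$. Integration by parts in \eqref{hm} and in the corresponding formula for $h^+$ therefore yields
\begin{equation}\label{hp}
h^+(t)=\gamma\xi^+(t)-\gamma e^{-\gamma(t+t_0)}\xi^-(t_0)
-\gamma^2e^{-\gamma t}\Big\{\int_0^{t_0}e^{-\gamma t'}\xi^-\,dt'+\int_0^te^{\gamma t'}\xi^+\,dt'\Big\}.
\end{equation}
We claim that if $\xi=P$, or if $\xi=Iv$ with $\|v\|_2\le1$, then
\begin{equation}\label{xi}
|\xi|\le C\ell^{-1/2}\qquad\mbox{and}\qquad\Big\|\int_0^{t_0}|\na^j\xi|\,dt\Big\|_{L^2(\T)}\le C\quad(j=1,2).
\end{equation}

For $\xi=P$ the first bound holds because $2\theta-2<\frac12$. By \eqref{int1}, the time integral in the second is at most $Cd^{2-3\theta}$. This is bounded in $L^2$ by \eqref{A2}, since $6\theta-4<3$.

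For $\xi=\phi=Iv$ we use that $s>3-2\theta>2\theta-2$. We have $\|\na\phi\|_{L^2}\le C\delta^{s/2}$ and $\|\phi\|_{L^2}\le Ct_0\delta^{s/2}$. The Sobolev inequality on $\T$ gives
\[
\|\phi\|_{L^6}\le C\big(\|\na\phi\|_{L^2}+\delta^{-1}\|\phi\|_{L^2}\big)\le C .
\]
Comparing $\phi(x)$ with its mean over $B_{c\ell(x)}(x)$ and using \eqref{sob}, we obtain
\[
|\phi|\le C\ell^{-1/2}+C\ell^{(s-1)/2}\le C\ell^{-1/2}.
\]
For $j=1,2$,
\[
\|\na^j\phi(t)\|_{L^2}\le\sup_{\T}\ell(\cdot,t)^{s/2-1}\le t^{-(2-s)/(4-2\theta)},
\]
which is integrable in time because $s>2\theta-2$. This proves \eqref{xi}.

Since $\ell^{-1/2}\le t^{-1/(4-2\theta)}$ is integrable in time as well, the integrals in \eqref{hp} are bounded pointwise. So $|h_0^+|\le C\ell^{-1/2}$ and $|\HH^+v|\le C\|v\|_2\ell^{-1/2}$. This gives the bounds on $N$ and, by \eqref{int2} with $r=s+\theta+1$, those on $[\,\cdot\,]_{0,-\theta}$.

It remains to estimate the first and second derivatives in \eqref{hp}. The term $P(t)$ is treated like $h_0^-$. The terms $Iv(t)$ and $\xi^-(t_0)=Iv^-(t_0)$ are covered by \eqref{phi}. For the two integrals we use \eqref{xi} and $\ell^{2j-s-\theta}\le1$, and gain the factor $t_0$ from the integration in time. The last assertion follows from the same bounds, because $\ell\ge\eta^{1/(2-\theta)}$ for $t\ge\eta$.
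\end{proof}

We can now solve the nonlinear problem. It is essential that the smallness required of $\delta$ depends neither on $\min d$ nor on the number of derivatives.

\begin{lem}\label{ex}
There is $\delta_0>0$, depending only on $\theta$, $\gamma$ and the numbers in Definition \ref{adm}, such that the following holds for $\delta\le\delta_0$. Problem \eqref{NL} has a smooth solution $v^-$ and, if $\theta<\frac76$, a smooth solution $v^+$. They satisfy $\|v^\pm\|_2\le1$ and $N(v^\pm)+N(h^\pm)\le C$. Moreover, $\|v^-\|_m\le C$ for each $m$.
\end{lem}

\begin{proof}
Let $F(v)$ be the right-hand side of \eqref{NL}. For $\|v\|_2\le1$, Lemmas \ref{memm} and \ref{memp} together with \eqref{sob} give
\[
N(y)+[y]_{2,-\theta}\le C\qquad\mbox{and}\qquad[ah]_{2,\theta}\le C\delta^c .
\]
By Lemma \ref{app} and \eqref{int2}, $[E^\pm]_{m,\theta}^2\le C\delta^{1-s}$ for each $m$. By \eqref{mos} and $\ell\le C\delta$, we have $[y]_{2,\theta}+[y^2]_{2,\theta}\le C\delta^\lambda$. Hence $[F(v)]_{2,\theta}\le C\delta^c$. In the same way, for $v$ and $\bar v$ in the closed unit ball of $\mathcal X$,
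\[
[F(v)-F(\bar v)]_{2,\theta}\le C\delta^c\|v-\bar v\|_2 .
\]
By Lemma \ref{lin} with $m=2$, solving \eqref{L} with $F=F(v)$ thus defines a contraction of that ball if $\delta$ is small. We apply this first with the sign $-$ and then with the sign $+$.

The fixed points are smooth. Indeed, suppose that $v$ and $\na Iv$ lie in $C^0([0,t_0];H^m)$ for some $m\ge2$. The formulas for $h$ in terms of $Iv$ then show that $h\in C^0([0,t_0];H^{m+1})$. With $h$ regarded as given, \eqref{NL} is a semilinear wave equation for $Iv$ with zero data, and $v$ is bounded. Persistence of regularity puts $v$ and $\na Iv$ in $C^0([0,t_0];H^{m+1})$. Regularity in time then follows from the equations.

Finally, let $m\ge3$ and suppose that $\|v^-\|_{m-1}\le C$. Then $[h^-]_{m,-\theta}\le C$ by Lemma \ref{memm}. Lemma \ref{lin} on $[0,t]$ and \eqref{mos} give
\[
\sum_{j\le m}\Big\{X_j(t)+\int_0^t(Y_j+Z_j)\Big\}\le C+C\sum_{j\le m}\int_0^t\!\iT\ell^{2j-s-\theta+2\lambda}|\na^jv^-|^2 .
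\]
Since $\ell^{2\lambda-\theta}\le\eta\ell^{-\theta}+C_\eta$ for every $\eta>0$, the last sum is at most $\sum_j\int_0^t(\eta Y_j+C_\eta X_j)$. We absorb the first part and apply Gronwall's lemma to get $\|v^-\|_m\le C$.
\end{proof}

Joining the two halves gives the result from which all three theorems will be derived.

\begin{lem}\label{main}
Let $\delta\le\delta_0$ and let $(d,\sigma)$ be admissible. Then \eqref{eqU} has a smooth solution $U$ in $\{\sigma(x)-t_0\le t\le\sigma(x)\}$ which, if $\theta<\frac76$, extends smoothly to a solution in $\{|t-\sigma(x)|\le t_0\}$. It has the following properties, where the upper sign refers to the case $\theta<\frac76$.
\begin{itemize}
\item[(i)] For $(x,t)\in\T\times[0,t_0]$,
\[
\big|U(x,\sigma(x)\pm t)\pm a(x,t)\big|\le C\ell^{\lambda-\theta}(x,t),\qquad\mbox{and hence}\qquad|U(x,\sigma(x)\pm t)|\le C\ell^{-\theta}(x,t).
\]
\item[(ii)] Each derivative of $U$ at $(x,\sigma(x)-t)$ is bounded in terms of its order, of $\delta$, and of a positive lower bound for $\ell(x,t)$.
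\item[(iii)] If $\theta<\frac76$ and $\sigma\equiv0$, then $\|U(\cdot,t)\|_{H^2}+\|U_t(\cdot,t)\|_{L^2}$ is bounded for $t\in[\eta,t_0]$ in terms of $\eta>0$ and $\delta$.
\end{itemize}
\end{lem}

\begin{proof}
With $z^\pm=a+v^\pm$, define
\[
\Psi(x,\sigma(x)\pm t):=-Iz^\pm(x,t),\qquad H(x,\sigma(x)\pm t):=\mp h^\pm(x,t),\qquad U:=\Psi_t-H .
\]
Evaluating the left-hand sides at $(x,\sigma(x)\pm t)$ and the right-hand sides at $(x,t)$, we find
\begin{gather*}
U=\mp(z-h),\qquad U_t=-z_t\pm\gamma(z-h),\\
\Del\Psi=-\Del Iz\pm(2\na\sigma\cdot\na z+z\Del\sigma)-|\na\sigma|^2z_t .
\end{gather*}
So \eqref{P} says precisely that
\begin{equation}\label{pot}
U_t-U^2=\Del\Psi-g^2,\qquad H_t=\gamma U .
\end{equation}
By \eqref{side} and $z^\pm(\cdot,0)=0$, the two pieces have the same values of $\Psi$, $\Psi_t$ and $H$ on the surface $t=\sigma(x)$. Since $\kappa>0$, this surface is not characteristic for \eqref{pot}. Hence all derivatives agree on it, and $U$ is smooth across it. Differentiating the first equation in \eqref{pot} twice in time, and using $\Psi_{tt}=U_t+\gamma U$, we obtain \eqref{eqU}.

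Part (i) is the bound on $N(v^\pm)+N(h^\pm)$. For (ii), note that by \eqref{rho},
\[
g^2+\Del Iz^\pm=w^2+\Del\Lambda+\Del Iv^\pm .
\]
By Lemma \ref{ex}, \eqref{sob} and \eqref{hm}, all spatial derivatives of $z^-$, of $h^-$ and of $g^2+\Del Iz^-$ are bounded by powers of $\ell^{-1}$. The time derivative of the last function is $\Del z^-$. Thus \eqref{P} bounds all mixed derivatives as well. For (iii) we use $\|v^+\|_2\le1$, Lemma \ref{memp}, and the identity $U_t=U^2-(w^2+\Del\Lambda+\Del Iv^+)$.
\end{proof}

\section{Arbitrarily fast blow-up. Proof of Theorem \ref{th1}}\label{s6}

In Lemma \ref{main}, the height of a peak is set by $d$ and its time by $\sigma$, and the two can be chosen independently. We exploit this at a sequence of points tending to the origin.

Let $d_*\le\frac12$ be a $\Z^3$-periodic function which is smooth and positive outside $\Z^3$ and equals $|y|$ for $|y|\le\frac14$. Let $\chi\in C_0^\infty(B_1(0))$ satisfy $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}(0)$. For $j\ge2$ put
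\[
r_j:=4^{-j-1},\qquad y_j:=(4r_j,0,0),\qquad B_j:=B_{r_j}(y_j),\qquad \chi_j(y):=\chi\Big(\frac{y-y_j}{r_j}\Big),
\]
and $T_j:=\delta^\theta e^{-1/r_j}$. The balls $B_j$ are disjoint and lie in $B_{1/8}(0)$. Given numbers $\eps_j\in(0,r_j]$, we define for $n\ge2$ and $y\in[-\frac12,\frac12]^3$
\begin{gather*}
Q_n(y):=\Big(1-\sum_{j=2}^n\chi_j\Big)d_*^2+\sum_{j=2}^n\chi_j\cdot\big(|y-y_j|^2+\eps_j^2\big)+r_n^2,\\
d_n(\delta y):=\delta\sqrt{Q_n(y)},\qquad \sigma_n(\delta y):=-\sum_{j=2}^nT_j\chi_j(y).
\end{gather*}

\begin{lem}\label{pairs}
The pairs $(d_n,\sigma_n)$ are admissible, with numbers $L_j$ and $L(p)$ that do not depend on $n$, $\delta$ or $(\eps_j)$. The same is true of the pairs obtained by omitting all the $\chi_j$.
\end{lem}

\begin{proof}
Clearly $0<Q_n\le1$. On the shell $\frac12r_j\le|y-y_j|\le r_j$, with $j\le n$, the function $Q_n$ is comparable to $r_j^2$ and $|\na^iQ_n|\le Cr_j^{2-i}$. Elsewhere in $B_{1/4}(0)$, it is locally the squared distance to a point plus a positive constant. Outside $B_{1/4}(0)$ it is bounded from below and has bounded derivatives. Hence $|\na^iQ_n|\le CQ_n^{1-i/2}$ everywhere, which gives \eqref{A1}.

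We have $Q_n\ge|y-y_j|^2$ in $B_j$ for $j\le n$, and $Q_n\ge d_*^2$ elsewhere. The integral of $d_*^{-p}$ over a ball of radius $R\le8$ is at most $CR^{3-p}$. The integral of $|y-y_j|^{-p}$ over the part of $B_j$ within such a ball is at most $C\min\{R,r_j\}^{3-p}$. The indices with $r_j\le R$ contribute a geometric series with sum at most $CR^{3-p}$. In each period cell the ball meets at most one $B_j$ with $r_j>R$, because ${\rm dist}(B_i,B_j)\ge7r_i$ for $i>j$. This proves \eqref{A2}.

Finally, $e^{-1/r_j}r_j^{-i}$ is bounded in $j$ for each $i$. The gradient of $\sigma_n$ is supported in the shells, and there $|\na\sigma_n|\le C\delta^{\theta-1}r_j\le Cd_n^{\theta-1}$. This gives \eqref{A3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Choose $\theta\in(1,\frac76)$ with $\theta q<3$, and then $\delta\le\delta_0$ with $\overline{B_{\delta/4}(0)}\subset\Om$. By Lemma \ref{pairs}, this can be done before the $\eps_j$ are chosen. Let $U_n$ be the solution from Lemma \ref{main} for the pair $(d_n,\sigma_n)$. Since $|\sigma_n|\le\frac14t_0$, it is defined for $|t|\le\frac12t_0$.

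{\em Choice of the $\eps_j$.} Let $x_j:=\delta y_j$, $e_j:=\delta\eps_j$ and $t_j:=e_j^{2-\theta}$. If $n\ge j$ is so large that $r_n\le\eps_j$, then $\sigma_n(x_j)=-T_j$ and $e_j\le d_n(x_j)\le2e_j$. So $e_j\le\ell(x_j,t_j)\le Ce_j$. By Lemma \ref{main}\,(i), \eqref{a} and \eqref{c0},
\begin{equation}\label{peak}
\mp U_n(x_j,-T_j\pm t_j)\ge ce_j^{-\theta}-e_j^{\theta-2}-Ce_j^{\lambda-\theta},
\end{equation}
where $c$ and $C$ do not depend on the sequence $(\eps_j)$. The right-hand side tends to $+\infty$ as $\eps_j\to0$. We fix each $\eps_j$ so small that $t_j\le\frac12T_j$ and that the right-hand side of \eqref{peak} is at least
\[
j\Big(1+\max_{[T_j/2,\,3T_j/2]}\omega\Big).
\]

{\em Uniform bounds before time zero.} Let $\eta\in(0,\frac12t_0)$ and $t\in[-\frac12t_0,-\eta]$. For each $x$, either $|t-\sigma_n(x)|\ge\frac\eta2$ or $|\sigma_n(x)|\ge\frac\eta2$. In the second case, $x/\delta$ lies in one of the finitely many balls $B_j$ with $T_j\ge\frac\eta2$, and there $d_n\ge e_j$. In both cases $\ell(x,|t-\sigma_n(x)|)$ has a positive lower bound independent of $n$. By Lemma \ref{main}\,(i), the $U_n$ are therefore uniformly bounded in $\T\times[-\frac12t_0,-\eta]$.

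At $t=-\frac12t_0$ all their derivatives are uniformly bounded, by Lemma \ref{main}\,(ii). By (F2), the same is then true throughout $\T\times[-\frac12t_0,-\eta]$.

{\em Passage to the limit.} For $\frac\delta8<|x|<\frac\delta4$ we have $\sigma_n=0$ and $d_n\ge\frac\delta8$. By Lemma \ref{main}\,(ii), Lemma \ref{loc} applies with $J=[-\frac12t_0,0]$. It yields $T>0$ and solutions $u_n$, a subsequence of which converges in $C^\infty_{loc}(\bom\times[-T,0))$. The limit $u$ is a smooth solution of \eqref{eq} that vanishes for $|x|\ge\frac\delta4$.

For all large $j$, the estimate \eqref{peak} passes to $u-\frac\alpha2$. As $T_j\to0$, this proves \eqref{fast}, and the lifespan is $T$.

Finally, $|u_n|\le Cd_n^{-\theta}$ in $B_{3\delta/16}(0)$, and the $u_n$ are uniformly bounded outside this ball. By \eqref{A2} with $p=\theta q$, the function $u$ is bounded in $L^q(\Om)$. For each $r>0$, the $d_n$ are uniformly bounded from below where $r\le|x|\le\frac\delta4$, since only finitely many of the balls $\delta B_j$ meet this set. Hence $u$ is bounded outside $B_r(0)$.
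\end{proof}

\section{Exact rates and continuation. Proofs of Theorems \ref{th2} and \ref{th3}}\label{s7}

We now keep only the collapse at the origin. Let $\theta$ be as in \eqref{theta}, and take
\[
d_n(\delta y):=\delta\big(d_*^2(y)+r_n^2\big)^{1/2},\qquad\sigma_n:=0 .
\]
These pairs are admissible by Lemma \ref{pairs}. Fix $\delta\le\delta_0$ with $\overline{B_{\delta/4}(0)}\subset\Om$. Let $w_n$ and $U_n$ be the functions from Lemmas \ref{fd} and \ref{main}. By Lemma \ref{fd}, a subsequence of $(w_n)$ converges locally smoothly in $(\T\times[0,t_0])\setminus\{(0,0)\}$ to a function $w$. We first identify the behavior of $w$ near $(0,0)$.

\begin{lem}\label{W}
The profile $W$ is smooth and comparable to $(1+|y|)^{-\theta}$, and
\[
\sup_{|x|<\delta/4}\big|t^\nu w(x,t)-W(x/t^{(1+\nu)/2})\big|\to0\qquad\mbox{as }t\searrow0 .
\]
\end{lem}

\begin{proof}
For $\mu>0$ let $w^\mu(y,t):=\mu^\theta w(\mu y,\mu^{2-\theta}t)$, considered for $\mu|y|<\frac\delta4$ and $\mu^{2-\theta}t\le t_0$. These functions solve the fast diffusion equation, with $w^\mu(y,0)=|y|^{-\theta}$. They satisfy the bounds of Lemma \ref{fd} with $\rho=|y|+t^{1/(2-\theta)}$.

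Every sequence $\mu\to0$ therefore has a subsequence along which $w^\mu$ converges locally smoothly away from $(0,0)$. The limit is a solution on $\R^3$ with the same data and the same bounds. As $|y|^{-2\theta}$ is locally integrable, its square belongs to $C^0([0,\infty);L^1_{loc})$. By the uniqueness theorem of \cite{HP}, the limit is $t^{-\nu}W(y/t^{(1+\nu)/2})$.

This proves the assertions on $W$, and it shows that $w^\mu(\cdot,1)\to W$ locally uniformly as $\mu\to0$. The convergence is uniform, because both functions are bounded by $C(1+|y|)^{-\theta}$. It remains to take $\mu=t^{(1+\nu)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{main}\,(ii), Lemma \ref{loc} applies with $J=[-t_0,0]$, and a subsequence of the resulting solutions $u_n$ converges in $C^\infty_{loc}(\bom\times[-T,0))$. The limit $u$ is a smooth solution of \eqref{eq} which vanishes near $\partial\Om$. Lemma \ref{main}\,(i) gives \eqref{env}.

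For $|x|\le\frac{3\delta}{16}$, Lemma \ref{main}\,(i) and \eqref{a} also give
\begin{equation}\label{cmp}
t^\nu|u(x,-t)-w(x,t)|\le Ct^{\lambda/(2-\theta)}+t^{\nu-1}+|\alpha|t^\nu,
\end{equation}
and the right-hand side tends to zero as $t\searrow0$. Outside this ball, both $t^\nu u(x,-t)$ and $W(x/t^{(1+\nu)/2})$ tend to zero uniformly. Lemma \ref{W} now yields \eqref{prof}. In particular $u$ is unbounded, so its lifespan is $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The condition $\nu<\frac75$ means $\theta<\frac76$. We can therefore repeat the preceding proof with $J=[-t_0,t_0]$. The $u_n$ are then smooth in $\bom\times[-T,T]$, and along a subsequence their data at $t=-T$ converge in $C_0^\infty(\Om)$ to those of $u$.

By Lemma \ref{main}\,(iii) and the compactness of $H^2(\T)\hookrightarrow C^0(\T)$, a further subsequence converges uniformly in $\bom\times[\eta,T]$ for every $\eta>0$. This defines $u$ for $t>0$. By Lemma \ref{main}\,(i), the $u_n$ satisfy \eqref{env} uniformly in $n$. They are thus dominated by $C|x|^{-\theta}\in L^2(\Om)$, so that $u_n\to u$ in $L^2(\Om\times(-T,T))$. Hence $u$ solves \eqref{eq} in the sense of distributions across $t=0$.

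Finally, Lemma \ref{main}\,(i) with the upper sign shows that \eqref{cmp} also holds for $t^\nu|u(x,t)+w(x,t)|$. With Lemma \ref{W}, this gives the behavior as $t\searrow0$.
\end{proof}

\end{document}
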